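\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\KK}{\mathcal K}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{The motive and the motivic cohomology of $BSO(q)$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the integral motive of the classifying space $BSO(q)$ for every nondegenerate quadratic form $q$ over every field. In characteristic different from $2$ we also determine its mod $2$ motivic cohomology ring and the kernel of the realization mapping.
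\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $q$ be a nondegenerate quadratic form of rank $n\ge2$ over a field $k$, and put $m=\lfloor n/2\rfloor$. We study the geometric classifying space $BSO(q)$ of Totaro \cite{To} and Morel--Voevodsky \cite{MV}. Write $H(X)=\bigoplus H^{i,j}(X,\Z/2)$ for mod $2$ motivic cohomology. We call $j$ the twist and $2j-i$ the weight. If $\chr k\ne2$, there is a realization mapping $t:H^{i,j}(X)\to H^i_{\text{\'et}}(X,\Z/2)$, and the cohomology of the point is $\HH=K[\tau]$, where $K=K^M_*(k)/2$ and $\tau\in H^{0,1}$ \cite{V2}. Put $\rho=\{-1\}\in K$.

For split forms the Chow ring is known, by work of Pandharipande \cite{Pa}, Totaro \cite{To}, Field \cite{Fi} and Molina Rojas--Vistoli \cite{MRV}, and of Karpenko \cite{Ka} in characteristic $2$. Over $\mathbb C$, Yagita \cite{Ya} computed the mod $2$ motivic cohomology for $O_n$, $SO_{2m+1}$ and $SO_4$. Harada and Nakada \cite{HN} then showed that for $SO_{2m}$ over $\mathbb C$ the kernel of $t$ is free over
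\[
R=R_n=\F[c_2,c_4,\dots,c_{2m}]
\]
on $m-1$ classes found by Yagita. With integral coefficients, Port \cite{Po} treated $SO_4$ over $\mathbb C$. (The Nisnevich classifying spaces of \cite{SV} are different objects.)

We remove the restrictions on the field, the form and the coefficients. The theorem of Harada and Nakada does not extend as it stands, because the answer depends on the arithmetic of $k$. For $a\in k^\times$ we have $\{a\}\{-a\}=0$, and we put
\[
\KK(a)=\Ann_K\{a\}\,/\,\{-a\}K .
\]
Let $\delta=\det q$. For even $n$ let $d=(-1)^m\delta$ and $d_i=(-1)^id$.

\begin{theorem}\label{A}
Let $\chr k\ne2$. The realization mapping of $BSO(q)$ is injective in each bidegree if $n$ is odd. For $n=2m$ its kernel is
\[
Y_n\cong R\otimes\bigoplus_{i=0}^{m-2}\KK(d_i)\,y_i ,
\]
where $y_i$ is a symbol of bidegree $(2m,m+i)$.
\end{theorem}

Over $\mathbb C$ each $\KK(d_i)$ is $\F$, and we recover \cite{HN}. For the split form over $\mathbb R$ only the $y_i$ with $i$ even survive. The ideal $\Ann_K\{\delta\}$, which occurs for $i=m-2$, is familiar from Serre's description of the cohomological invariants of $SO(q)$ \cite{GMS}.

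To describe the whole ring, let
\[
A_n=\bigl(\HH[u_1,v_1,\dots,u_n,v_n]/(u_i^2+\tau v_i+\rho u_i)\bigr)^{\Sigma_n},
\]
with $u_i$ of bidegree $(1,1)$ and $v_i$ of bidegree $(2,1)$. Let $w_i$ and $c_i$ be the elementary symmetric functions of the $u$'s and of the $v$'s. Then $A_n[\tau^{-1}]=K[\tau^{\pm1}][w_1,\dots,w_n]$. Let $I_n$ be the image of $A_n$ in $K[\tau^{\pm1}][w_2,\dots,w_n]$ under $w_1\mapsto\{\delta\}$. For even $n$, let $F_n$ be the ring obtained from $I_n$ by adjoining the elements $\lambda w_n/\tau$, $\lambda\in\Ann_K\{-\delta\}$. Both rings are described additively in Proposition \ref{image}.

\begin{theorem}\label{B}
Let $\chr k\ne2$. The ring $H(BSO(q))$ is $I_n$ for odd $n$, and $F_n\oplus Y_n$ for even $n$. Here $F_n$ is a subring, $Y_n^2=0$, and the elements $\lambda w_n/\tau$ annihilate $Y_n$. An element of $A_n$ acts on $Y_n$ through the element of $(K/\rho)\otimes R$ obtained by setting $\tau$, $\rho$, the $u_i$, and then the odd Chern classes equal to zero.
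\end{theorem}

Our main result is integral. Write $M\{r\}=M(r)[2r]$, and let $\mathbf R=\bigoplus_p\Z\{\deg p\}$, where $p$ runs over the monomials of $R$ and $\deg c_i=i$. For even $n$ let $L$ be the discriminant algebra of $q$, and let $N_0$ be the fibre of $M(\Spec L)\to\Z$. Thus $N_0=\Z$ if $L$ is split. If $\chr k\neq2$, define $N_i$ by the triangles
\[
N_i\longrightarrow N_{i-1}\xrightarrow{\ \nu_i\ }\Z/2(i),
\]
where $\nu_i$ is the only nonzero morphism (Lemma \ref{N}). Finally put $\mathbf T_n=\bigoplus_{a,b}\Z/2(a+b)[a+2b]^{\oplus\xi_{a,b}}$, where
\begin{equation}\label{xi}
\sum\xi_{a,b}u^av^b=\frac{u}{u+v}\Bigl(\frac{(1-v)\,\omega_n}{1+u}-r_n\Bigr)-\varepsilon\,\frac{u^nr_n}{1+u}.
\end{equation}
Here $\omega_n=\sum_{j=0}^nu^j/\bigl((v)_j(v)_{n-j}\bigr)$ with $(v)_j=\prod_{i=1}^j(1-v^i)$, and $r_n=\prod_{i=1}^m(1-v^{2i})^{-1}$. The number $\varepsilon$ is $1$ for even $n$ and $0$ for odd $n$.

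\begin{theorem}\label{C}
For every field $k$ and every $q$, the integral motive of $BSO(q)$ is given by the following table.
\[
\begin{array}{c|c|c}
 & n=2m+1 & n=2m\\ \hline
\chr k\ne2 & \mathbf R\oplus\mathbf T_n & \mathbf R\oplus(\mathbf R\otimes N_{m-1}\{m\})\oplus\mathbf T_n\\
\chr k=2 & \mathbf R & \mathbf R\oplus(\mathbf R\otimes N_0\{m\})
\end{array}
\]
\end{theorem}

So the kernel found in \cite{HN} comes from the single motive $N_{m-1}$. Corollary \ref{ring} describes the integral cohomology ring over algebraically closed fields. Over a general field we do not determine the integral product of two classes that both come from the middle summand.

We use the stratified method of Vezzosi \cite{Ve} and Molina Rojas--Vistoli \cite{MRV}. As in \cite{Ya,HN}, the classes $y_i$ arise by induction from a Gysin mapping. We lift that mapping to a push-forward from a quadric bundle, a device that goes back to Edidin and Graham \cite{EG1}. The computations of \cite{Ya,HN} are not used.

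\subsection{Conventions}
In characteristic $2$, nondegenerate means that the projective quadric is smooth, and $SO(q)$ is the smooth connected group.

We identify $BSO(q)$ with its classifying stack $S_n$. For odd $n$ this stack does not depend on $q$. For even $n$ it classifies quadratic bundles with an identification of their discriminant algebra with $L$. The stack $S_{n-2}$ is formed with the same $L$, so its determinant is $-\delta$, and $S_0=\Spec L$. The universal bundle is $V$, and $\Pi$ is the hyperbolic plane.

The mod $2$ Bockstein $\beta$ is a derivation with $\beta\tau=\rho$ and $\beta K=0$. The ideal of $\HH$ of elements of positive twist is $\HH^+$. We put $J(a)=\tau\HH+\Ann_K\{a\}$, an ideal of $\HH$. Elements are always homogeneous.

\section{Preliminaries}

\subsection{Motivic cohomology}
Let $\chr k\ne2$. We use the following facts.

(a) For smooth $X$, the mapping $t$ is bijective on $H^{i,j}(X)$ for $i\le j$. For $i=j+1$ it is injective, and its image consists of the classes that vanish Zariski locally \cite[\S6]{V2}. Hence $H(X)[\tau^{-1}]=H^*_{\text{\'et}}(X)[\tau^{\pm1}]$, the kernel of $t$ is the $\tau$-power torsion, and there is no such torsion for $i\le j+1$.

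(b) For $k'=k[x]/(x^2-a)$ the sequence
\[
K\xrightarrow{\{a\}}K\to K(k')\xrightarrow{\tr}K\xrightarrow{\{a\}}K
\]
is exact, by (a) and the corresponding sequence in Galois cohomology.

(c) $H(X\times B\mu_2)=H(X)[u,v]/(u^2+\tau v+\rho u)$ and $\beta u=v$ \cite[6.10]{V1}. On a form $\langle a\rangle$ we have $u=\{a\}$ and $v=0$.

(d) Over $\mathbb Q$ we have $K_s=\F\rho^s\ne0$ for $s\ge3$. Over a finite field $K_s=0$ for $s\ge2$ \cite{Mi}.

\subsection{Motives of quotient stacks}
Motives are taken in the homotopy category of modules over the motivic cohomology spectrum $H\Z$. Our decompositions therefore hold in Voevodsky's category as well.

The motive of a smooth quotient stack is the colimit of the motives of its approximations by schemes \cite{To,EG2,KR}. In a given twist its cohomology is that of one approximation. We freely use invariance under affine bundles, Gysin triangles, and push-forward along projective morphisms, with the projection formula and transversal base change \cite{De}.

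If $V$ has rank $n$ over $X$ and $U=V\smallsetminus0$, there is a triangle
\begin{equation}\label{euler}
M(U)\to M(X)\to M(X)\{n\},
\end{equation}
whose second arrow induces multiplication by $c_n$. The next lemma holds with any coefficients.

\begin{lemma}\label{nak}
Let $\psi:E\to H(X)$ be a homomorphism of bigraded $\Z[c_n]$-modules, where $E$ vanishes in negative twists. If $E/c_n\to H(U)$ is bijective, so is $\psi$.
\end{lemma}
\begin{proof}
The mapping $H(X)\to H(U)$ is onto. By \eqref{euler}, $c_n$ is injective on $H(X)$ and $H(U)=H(X)/c_n$. Surjectivity and injectivity of $\psi$ follow by induction on the twist.
\end{proof}

\subsection{The stratified method}\label{strat}
Let $n\geq2$. Let $X$ be $BO_n$ with $\chr k\ne2$, or $S_n$ with $n$ even, and let $X'$ be the corresponding stack in rank $n-2$. The form defines a function $\zeta$ on $U$. Its zero locus $C$ is a smooth divisor; let $B$ be the complement.

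Let $x_1,x_2$ be the standard basis of $\Pi$. The morphism $X'\to C$, $W\mapsto(W\perp\Pi,x_1)$, is an affine bundle, as it parametrizes the completions of an isotropic vector to a hyperbolic pair. So we get an exact sequence of $H(X)$-modules
\begin{equation}\label{loc}
\to H(X')\xrightarrow{i_*}H(U)\to H(B)\xrightarrow{\partial}H(X')\to,
\end{equation}
where $i_*$ has bidegree $(2,1)$. The morphism $\mathbb A^1\times X'\to U$ given by $(\zeta,W)\mapsto(W\perp\Pi,x_1+\zeta x_2)$ is transversal to $C$. Thus $\partial$ is computed by pulling back along it and taking the residue at $\zeta=0$.

For $X=BO_n$, passing to the orthogonal complement $W$ of the vector gives $B=\Gm\times BO_{n-1}$. For $X=S_n$ there are two descriptions of $B$.
\begin{itemize}
\item If $\chr k\ne2$, then $B$ is the $\Gm$-torsor of generators of $\det W$ over $BO_{n-1}$, and on it $\det W\cong\langle\zeta\delta\rangle$.
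\item In any characteristic $B\cong\Gm\times BSO_{n-1}$. Indeed $\Gm\times SO(q)$ acts transitively on the anisotropic vectors, and the stabilizer of $x$ is $\mu_2\times SO(q|_{x^\perp})$. The Chern classes of $V$ restrict to those of $BSO_{n-1}$.
\end{itemize}

Let $\pi:Q\to X$ be the bundle of isotropic lines $\ell\subset V$, and $h=c_1(\ell^\vee)$. As above, $B\Gm\times X'\to Q$ is an affine bundle, so $H(Q)=H(X')[h]$. Since $Q$ is a divisor of class $2h$ in $\mathbb P(V)$, every $\pi_*h^j$ is divisible by $2$, and $\pi_*h^{n-2}=2$. Define
\[
\theta:H(X')\to H(X),\qquad\theta(z)=\pi_*\bigl(c_{n-1}(V/\ell)\,z\bigr).
\]
It is induced by a morphism $\theta:M(X)\to M(X')\{1\}$.

The total space of $\ell$ is the zero locus of a transversal section of $V/\ell$ on $Q\times_XV$. Hence $\theta$ is the push-forward along the projective morphism $\ell\to V$. Over $U$ this morphism is the inclusion of $C$, so
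\begin{equation}\label{lift}
\theta(z)|_U=i_*z .
\end{equation}

\subsection{$H^{*,*}(BO_n)$}
From here to the end of Section 3 we assume $\chr k\ne2$. Over $\mathbb C$ the next theorem is Yagita's \cite[8.1]{Ya}.

\begin{theorem}\label{On}
Restriction to $B\mu_2^n$ is an isomorphism $H(BO_n)\cong A_n$.
\end{theorem}
\begin{proof}
The orbit sums of monomials form an $\HH$-basis of $A_n$. They are indexed by multisets of $n$ elements of $\{v^i,uv^i:i\ge0\}$. Define $\sigma_0,\sigma_1:A_n\to A_{n-1}$ by $x|_{v_n=0}=\sigma_0x+u_n\sigma_1x$. Then $\sigma_0$ removes one entry $1$ from a multiset and $\sigma_1$ removes one entry $u$; the result is zero if there is no such entry. The multisets with neither entry span $c_nA_n$. Therefore
\begin{equation}\label{kos}
0\to A_n/c_n\xrightarrow{(\sigma_0,\sigma_1)}A_{n-1}^{\oplus2}\xrightarrow{(\sigma_1,\sigma_0)}A_{n-2}\to0
\end{equation}
is exact, being dual to the Koszul complex of two variables in a polynomial ring.

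The theorem holds for $n\le1$, and we use induction. Then $H(B)=A_{n-1}\oplus\{\zeta\}A_{n-1}$. The complement of $x_1+\zeta x_2$ in $W\perp\Pi$ is $W\perp\langle-\zeta\rangle$, and on it $z\in A_{n-1}$ takes the value $\sigma_0z+\{-\zeta\}\sigma_1z$. As $\{\zeta\}\{-\zeta\}=0$, we get
\[
\partial(z_0+\{\zeta\}z_1)=\sigma_1z_0+\sigma_0z_1 .
\]
A class of $H(BO_n)$ with image $x\in A_n$ restricts to $\sigma_0x+\{\zeta\}\sigma_1x$ on $B$. Comparing \eqref{loc} and \eqref{kos}, we find $H(U)=A_n/c_n$, compatibly with $H(BO_n)\to A_n$.

A class in the kernel of $H(BO_n)\to A_n$ vanishes on $U$, so it equals $c_nz$. The class $z$ is again in the kernel, since $c_n$ is not a zero divisor in $A_n$. By induction on the twist the kernel is zero. Then $c_n$ is injective on $H(BO_n)$, so $H(BO_n)\to H(U)=A_n/c_n$ is onto. Hence $H(BO_n)\to A_n$ is onto.
\end{proof}

Let $\fa_n\subset A_n$ be the ideal generated by $\tau$, $\rho$ and the orbit sums that involve some $u_i$. It is the kernel of the substitution $\tau=\rho=u_i=0$.

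\begin{lemma}\label{pull}
The mapping $\pi^*:A_n\to A_{n-2}[h]$ satisfies $\pi^*w_n=\tau hw_{n-2}$ and $\pi^*\fa_n\subset\fa_{n-2}[h]$. The element $h$ generates $A_{n-2}[h]$ as an $A_n$-algebra.
\end{lemma}
\begin{proof}
Restriction along $\mu_2\subset\Gm$ is injective, and $\Pi\cong\langle1,-1\rangle$. So $\pi^*$ is the substitution $u_{n-1}=u$, $u_n=u+\rho$, $v_{n-1}=v_n=v=h$. This gives the first two assertions. Modulo $(h,\rho)$ the substitution is the surjection $\sigma_0\sigma_0$, which gives the third.
\end{proof}

\section{The image of $H^{*,*}(BO_n)$, and $H^{*,*}(BSO_{2m+1})$}

Put $\alpha=w_1+\{\delta\}$. The following identities in $A_n$ are immediate, the third being the Bockstein of the second:
\begin{equation}\label{ids}
\begin{gathered}
\alpha(\alpha+\rho)=\tau c_1,\qquad w_1w_n=\tau\beta w_n+n\rho w_n,\\
w_1\beta w_n=c_1w_n+(n+1)\rho\beta w_n .
\end{gathered}
\end{equation}

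\subsection{Two differentials}
Let $\Omega_n=A_n/\HH^+A_n$ and $\bar\Omega=\Omega_n/c_1$, for $n\geq2$. Sorting monomials by the number of $u$'s gives
\[
\Omega_n\cong\bigoplus_j\F[v_1,\dots,v_n]^{\Sigma_j\times\Sigma_{n-j}} .
\]
So $\Omega_n$ is free over $\F[c_1,\dots,c_n]$. Its Poincar\'e series is $\omega_n$, where $u^av^b$ records the bidegree $(a+2b,a+b)$. Likewise $A_n$ is free over $\HH[c_1,\dots,c_n]$.

Both $\beta$ and multiplication by $w_1$ are differentials on $\Omega_n$, and they commute on $\bar\Omega$. Let $Z=R\,w_n+R\,\beta w_n\subset\bar\Omega$ for even $n$, and $Z=0$ for odd $n$. Put $P=\bar\Omega/(w_1\bar\Omega+Z)$.

\begin{lemma}\label{hom}
\textup{(1)} On $\bar\Omega$ we have $\Ker w_1=w_1\bar\Omega\oplus Z$. For even $n$, $Z$ is $R$-free on $w_n,\beta w_n$.

\textup{(2)} $c_n$ is injective on $P$.

\textup{(3)} $P$ has a basis consisting of the monomials of $R$ and of pairs $x,\beta x$. The elements $x$ are counted by \eqref{xi}.
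\end{lemma}
\begin{proof}
The graded dual of $\bigoplus_n\Omega_n$ is the polynomial ring $\F[a_i,b_i:i\ge0]$, with $a_i$ dual to $uv^i$ and $b_i$ dual to $v^i$. The transposes of $\beta$ and $w_1$ are the derivations given by $b_{i+1}\mapsto a_i$ and by $a_i\mapsto b_i$, and by zero on the other generators. Their homologies are $\F[b_0,b_1^2,b_2^2,\dots]$ and $\F[a_0^2,a_1^2,\dots]$.

Pairing $p\in R$, respectively $pw_n$, with the monomials of these homologies gives the coefficients in $p$ of the monomials
\[
(v_1v_2)^{i_1}\cdots(v_{2m-1}v_{2m})^{i_m},\qquad i_1\ge\dots\ge i_m\ge0 .
\]
These are exactly the leading terms of the monomials of $R$. Hence the $\beta$-homology of $\Omega_n$ is $R$. Its $w_1$-homology is $R\,w_n$ for even $n$ and zero for odd $n$.

Now use $0\to\Omega_n\xrightarrow{c_1}\Omega_n\to\bar\Omega\to0$. The connecting mappings are onto, since $\beta w_1=c_1$ and $w_1\beta w_n=c_1w_n$. So the $\beta$-homology of $\bar\Omega$ is $R\oplus Rw_1$, and we obtain (1). By (1), $P\cong w_1\bar\Omega$, which gives (2).

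By (1) we also have an exact sequence of $\beta$-complexes
\[
0\to P\xrightarrow{w_1}\bar\Omega/Z\to P\to0 .
\]
It receives a morphism from $0\to R\to R\oplus Rw_1\to R\to0$. This morphism is a quasi-isomorphism in the middle, because $Z$ is acyclic. Hence the homology of the cone of $R\to P$ is isomorphic to itself by a connecting mapping that lowers the twist by one. Twists are bounded below, so this homology is zero. This gives the basis in (3).

Finally, the Poincar\'e series of $P$ is $\bigl((1-v)\omega_n-\varepsilon r_nu^n(1+v/u)\bigr)/(1+u)$. Subtracting $r_n$ and dividing by $1+v/u$ gives \eqref{xi}.
\end{proof}

\subsection{The rings $I_n$ and $F_n$}
The classes $\alpha$ and $c_1$ vanish on $S_n$. Put $\tilde I_n=A_n/(c_1,\alpha)$. The stack $S_n$ is the double cover of $BO_n$ with class $\alpha$, and $\alpha$ is not a zero divisor in $A_n[\tau^{-1}]$. So the \'etale Gysin sequence and \eqref{ids} give
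\begin{equation}\label{et}
H(S_n)[\tau^{-1}]=\tilde I_n[\tau^{-1}]=K[\tau^{\pm1}][w_2,\dots,w_n].
\end{equation}

Let $n$ be even. Zariski locally the universal form is $\langle a_1,\dots,a_n\rangle$ with determinant $\delta$, and there $w_n=\{a_1\}\cdots\{a_{n-1}\}\{-\delta\}$. By 1.1(a), for each $x\in J(-\delta)$ there is therefore a unique class $e(x)=e_n(x)$ with
\[
\tau e(x)=xw_n .
\]
It lies in a bidegree $(i,j)$ with $i\le j+1$. The mapping $e$ is $\HH$-linear, $e(\tau)=w_n$, and $e(\{\delta\})=\beta w_n$ by \eqref{ids}.

From now on $I_n$ denotes the image of $A_n$ in $H(S_n)$, and $F_n=I_n+R\,e(J(-\delta))$. Propositions \ref{image} and \ref{prod} show that this agrees with the introduction.

\begin{prop}\label{image}
Let $G\subset A_n$ lift a basis of $P$. Then $G$ is a basis of a free submodule $\HH G\subset H(S_n)$, and the following hold.

\textup{(1)} For odd $n$, $H(S_n)=I_n=\HH G$.

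\textup{(2)} For even $n$,
\[
I_n=\HH G\oplus R\otimes e\bigl((\tau,\{\delta\})\bigr),\qquad F_n=\HH G\oplus R\otimes e\bigl(J(-\delta)\bigr).
\]
In particular $F_n/I_n=R\otimes\KK(-\delta)$. Neither $F_n$ nor $F_n/c_n$ has $\tau$-torsion. The kernel of $\tilde I_n\to I_n$ is spanned by the elements $p\lambda\,\beta w_n$ with $p\in R$, $\lambda\in\Ann_K\{\delta\}$.
\end{prop}
\begin{proof}
By Lemma \ref{hom}(1), the free $\HH$-module $A_n/c_1$ has a basis consisting of $G$, $\alpha G$ and, for even $n$, the elements $pw_n$, $p\beta w_n$ with $p$ a monomial of $R$. In it $\alpha^2=\rho\alpha$.

For odd $n$ this gives $\tilde I_n=\HH G$. Moreover $BO_n=B\mu_2\times S_n$, with $u=\alpha$ and $v=c_1$. So $H(S_n)=\tilde I_n$ by 1.1(c).

For even $n$, \eqref{ids} gives $\tilde I_n=\HH G\oplus R\otimes E$, where $E$ has generators $w_n,\beta w_n$ and relations
\[
\tau\beta w_n=\{\delta\}w_n,\qquad\{-\delta\}\beta w_n=0 .
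\]
Map $E$ onto the ideal $(\tau,\{\delta\})$ of $\HH$ by $w_n\mapsto\tau$, $\beta w_n\mapsto\{\delta\}$. Each element of $E$ can be written $xw_n+\lambda\beta w_n$ with $\lambda\in K$, so the kernel is $\Ann_K\{\delta\}\,\beta w_n$. This kernel is killed by $\tau$ and lies in bidegrees $(j+1,j)$, so it vanishes in $H(S_n)$.

The module $\HH G\oplus R\otimes J(-\delta)$ has no $\tau$-torsion. By \eqref{et}, its mapping to $H(S_n)$ becomes bijective after inverting $\tau$, so it is injective. This gives the formulas and the kernel. By Lemma \ref{hom}(2) we may choose $G$ stable under multiplication by $c_n$. Then it is clear that $F_n/c_n$ has no $\tau$-torsion.
\end{proof}

This proves Theorems \ref{A} and \ref{B} for odd $n$.

\section{$H^{*,*}(BSO_{2m})$}

Let $n=2m$. For $n\ge4$, Lemma \ref{pull}, the projection formula and the evenness of $\pi_*h^j$ give
\begin{equation}\label{van}
\pi_*\bigl(I_{n-2}[h]\bigr)=0,\qquad\text{and hence}\qquad\theta(I_{n-2})=0 .
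\end{equation}
The determinant of $S_{2i+2}$ is $-d_i$. For $0\le i\le m-2$ and $\lambda\in\Ann_K\{d_i\}$ define
\[
y_i(\lambda)=\theta^{m-1-i}e_{2i+2}(\lambda)\in H(S_n).
\]
By \eqref{van} this class is killed by $\tau$ and depends only on the class of $\lambda$ in $\KK(d_i)$.

\subsection{The additive structure}
\begin{theorem}\label{add}
The inclusion of $F_n$ and the mappings $p\otimes\lambda\mapsto p\,y_i(\lambda)$ give an isomorphism
\[
F_n\oplus\Bigl(R\otimes\bigoplus_{i=0}^{m-2}\KK(d_i)\Bigr)\cong H(S_n).
\]
\end{theorem}
\begin{proof}
Let $n=2$. Then $B=\Gm$ and $\partial(z_0+\{\zeta\}z_1)=(z_1)_L$. By 1.1(b), $\Coker\partial$ embeds in $\HH$, and $\Ker\partial$ is generated by $1$ and $\{\zeta\}\{d\}=w_2|_B$. So $H(U)$ has no $\tau$-torsion. By \eqref{lift} it is generated by the restrictions of $1$, $w_2$ and the classes $\theta(z)$.

It follows that $c_2$ is injective on $H(S_2)$ with quotient $H(U)$. By induction on the twist, $H(S_2)$ has no $\tau$-torsion and is generated over $\HH[c_2]$ by the same classes. Since $\pi^*w_2=\tau h$, we have $\tau\theta(z)=\tr(z)w_2$, so $\theta(z)=e(\tr z)$. Thus $H(S_2)=F_2$.

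Let $n\ge4$, and assume the theorem for $n-2$. By \ref{strat}, $H(B)=A_{n-1}/c_1$, with $\{\zeta\}=w_1+\{\delta\}$. The sequence \eqref{kos} is the sequence \eqref{loc} of $BO_n$, so it is $A_n$-linear. The elements $c_1,\alpha$ act on its middle term as $c_1$ and $w_1+\{\zeta\}+\{\delta\}$, and on its last term as $c_1$ and $w_1+\{-\delta\}$. Reducing modulo $(c_1,\alpha)$ gives an exact sequence
\[
A_n\to H(B)\xrightarrow{\ \sigma_1\ }\tilde I_{n-2}\to0 .
\]
By naturality, the mapping $\partial$ of $S_n$ is $\sigma_1$ followed by $\tilde I_{n-2}\to H(S_{n-2})$. Its image is therefore $I_{n-2}$, and \eqref{loc} becomes
\begin{equation}\label{ses}
0\to H(S_{n-2})/I_{n-2}\xrightarrow{i_*}H(U)\to\Ker\partial\to0 .
\end{equation}
By induction and Proposition \ref{image}, the first term is $R_{n-2}\otimes\bigoplus_{i=0}^{m-2}\KK(d_i)$. By \eqref{lift}, $i_*$ sends $p\otimes\lambda$ to $p\,y_i(\lambda)|_U$. By Lemma \ref{nak} it remains to show that $F_n/c_n\to\Ker\partial$ is bijective.

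Let $\lambda\in\Ann_K\{-\delta\}$. As $n-1$ is odd, \eqref{ids} gives
\[
\lambda w_n|_B=\lambda(w_1+\{\delta\})w_{n-1}=\tau\lambda\,\beta w_{n-1}.
\]
Since $H(B)$ is $\HH$-free, $e(\lambda)|_B=\lambda\beta w_{n-1}$. Thus $\sigma_1$ sends $p\,e(\lambda)|_B$ to $p\lambda\beta w_{n-2}$. These elements span the kernel of $\tilde I_{n-2}\to I_{n-2}$, and $\Ker\sigma_1$ is the image of $A_n$. This proves surjectivity.

Suppose that $x\in F_n$ vanishes on $B$. The first term of \eqref{ses} is killed by $\tau$, so $\tau x\in c_nH(S_n)$. By \eqref{et}, $\tau^jx\in c_nF_n$ for some $j$. Since $F_n/c_n$ has no $\tau$-torsion, $x\in c_nF_n$.
\end{proof}

The second summand is the $\tau$-power torsion $Y_n$, so Theorem \ref{A} is proved.

\subsection{Products}
\begin{prop}\label{prod}
Let $\lambda,\lambda'\in\Ann_K\{-\delta\}$.

\textup{(1)} The ideal $\fa_n$ and the odd Chern classes annihilate $H(S_n)/I_n$.

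\textup{(2)} $e(\lambda)e(\lambda')\in I_n$.

\textup{(3)} $e(\lambda)Y_n=0$ and $Y_n^2=0$.
\end{prop}
\begin{proof}
Let $x$ be one of the generators of $\fa_n$. It is defined over the prime field and has positive weight. We first prove (2) and $x\,e(\lambda)\in I_n$.

Suppose that $k$ is a prime field and $\delta=-1$. Then $e=e(1)$ exists, and $\rho w_n=\tau\beta w_n$ in $H(S_n)$. From $u_i^2=\tau v_i+\rho u_i$ we get
\[
xw_n\in\tau A_n+\rho w_nA_n,\qquad w_n^2\in\rho^{n-1}(\rho w_n+\tau\beta w_n)+\tau^2A_n .
\]
Hence $xe$ and $e^2$ lie in $I_n\oplus Y_n$. For $n=2$ we have $Y_n=0$. For $n\ge4$ both classes have weight greater than $n-2$. By 1.1(d), $\KK(\pm1)$ vanishes in degrees $\ge3$, so the weights of $Y_n$ are at most $2(m-2)+2=n-2$. Therefore $xe$ and $e^2$ lie in $I_n$.

In general write $\lambda=\tr\mu$ with $\mu\in K(k[\sqrt{-\delta}])$, using 1.1(b). Then $e(\lambda)=\tr(\mu e)$, as one sees after multiplying by $\tau$. The transfer preserves $I_n$. So $x\,e(\lambda)=\tr(\mu xe)$ and $e(\lambda)e(\lambda')=\tr(\mu\lambda'e^2)$ lie in $I_n$.

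For $n\ge4$ and $z\in H(S_{n-2})$, the projection formula gives
\begin{equation}\label{proj}
z'\,\theta(z)=\pi_*\bigl(c_{n-1}(V/\ell)\cdot\pi^*z'\cdot z\bigr)\qquad(z'\in H(S_n)).
\end{equation}
If $z'\in\fa_n$, then $\pi^*z'\cdot z\in I_{n-2}[h]$ by Lemma \ref{pull} and induction on $n$. So \eqref{proj} vanishes by \eqref{van}. This proves (1) for $\fa_n$.

The Bockstein acts on $H(S_n)/I_n$ and is a derivation, so the annihilator of this module is stable under $\beta$. For odd $j$, the class $c_j$ is the Bockstein of the orbit sum of $u_1v_2\cdots v_j$. This completes (1).

For (3), note that $Y_n$ is spanned over $R$ by classes $\theta(z)$, where $z\in Y_{n-2}$ or $z$ is a value of $e_{n-2}$. By 1.1(a) and Lemma \ref{pull}, $\pi^*e(\lambda)=\lambda hw_{n-2}\in\fa_{n-2}[h]$. So \eqref{proj} vanishes for $z'=e(\lambda)$, as before. If $z'\in Y_n$, then $\pi^*z'$ is $\tau$-torsion and lies in $Y_{n-2}[h]$. So $\pi^*z'\cdot z=0$ by induction.
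\end{proof}

We have $A_n=\fa_n+K[c_1,\dots,c_n]$. So (1) and (2) show that $F_n$ is a subring, and it embeds in the ring \eqref{et}. By (1), $\fa_n$ and the odd Chern classes multiply $Y_n$ into $I_n\cap Y_n=0$. Together with (3) this proves Theorem \ref{B}.

\section{The motive of $BSO(q)$}

\subsection{The motives $N_i$}\label{Ni}
Let $n=2$, in any characteristic. The morphism $\zeta:U\to\mathbb A^1$ identifies $B$ with $\Gm$ and maps $C=\Spec L$ to the origin. Comparing Gysin triangles, we see that the fibre of $M(U)\to\Z$ is $N_0\{1\}$. A rational point of $B$ then gives $M(U)=\Z\oplus N_0\{1\}$.

Cohomology vanishes in negative twists. So by \eqref{euler} the projection to $N_0\{1\}$ extends uniquely to a morphism $\Phi_2:M(S_2)\to N_0\{1\}$. For $n=2m$ put
\[
\Psi_n=\Phi_2\circ\theta^{m-1}:M(S_n)\to N_0\{m\}.
\]

Suppose that $q$ is split, so that $\Psi_n$ is a class in $CH^m(S_n)$. Let $T$ be a split maximal torus, and write $CH^*(BT)=\Z[t_1,\dots,t_m]$. Then
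\begin{equation}\label{torus}
\Psi_n|_{BT}=\pm2^{m-1}t_1\cdots t_m .
\end{equation}
This is clear for $m=1$. Rationally $CH^*(S_n)$ is the ring of Weyl invariants \cite{EG2}. It contains $\chi_n=t_1\cdots t_m$, and $\pi^*\chi_n=\pm h\chi_{n-2}$. We have $c_{n-1}(V/\ell)=h\,c_{n-2}(\ell^\perp/\ell)$, and $c_{n-2}(\ell^\perp/\ell)$ restricts to $h^{n-2}$ on the fibres of $\pi$. So $\theta\chi_{n-2}=\pm2\chi_n$, and \eqref{torus} follows.

In the rest of \ref{Ni} and in \ref{Phi} we assume $\chr k\ne2$.

\begin{lemma}\label{N}
There are isomorphisms of $\HH$-modules, compatible with field extensions,
\[
H(N_i)=J(d_i)\,\epsilon_i\oplus\bigoplus_{j<i}\KK(d_j)\,\epsilon_j ,
\]
where $\epsilon_j$ is a symbol of bidegree $(0,j)$. The only nonzero element of $H^{0,i+1}(N_i)$ is $\nu_{i+1}=\tau\epsilon_i$, and $\beta\nu_{i+1}=\{d_{i+1}\}\epsilon_i$. The mapping $H(N_{i-1})\to H(N_i)$ is the evident surjection onto the second summand.
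\end{lemma}
\begin{proof}
By Theorem \ref{add} for $n=2$, we have $H(N_0\{1\})=H(U)/\HH=e(J(d))$, and $\beta e(\tau)=e(\{-d\})$. This is the case $i=0$.

The module $H(\Z/2(i))$ is free on the identity class $\iota$ and on $\beta\iota$. By induction $\nu_i^*$ sends these to $\tau\epsilon_{i-1}$ and $\{d_i\}\epsilon_{i-1}$. Its cokernel is thus $\bigoplus_{j<i}\KK(d_j)\epsilon_j$. Its kernel consists of the elements
\[
x\,\beta\iota+\tau^{-1}\{d_i\}x\,\iota,\qquad x\in J(d_i).
\]
In $H(N_i)$ the cokernel contributes to bidegrees $(a,b)$ with $b-a<i$, and the kernel to those with $b-a\ge i$. So the extension splits canonically. Finally $\beta(\tau\beta\iota+\{d_i\}\iota)=\{-d_i\}\beta\iota$.
\end{proof}

\begin{lemma}\label{gen}
Let $k$ be algebraically closed. The mapping $\Hom(\Z,N_i)\to\Hom(\Z,N_0)=\Z$ is injective with image $2^i\Z$. The element $g_i$ mapping to $2^i$ satisfies $g_i^*\nu_{i+1}\ne0$.
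\end{lemma}
\begin{proof}
This holds for $i=0$. Assume it for $i-1$. Since $H^{-1,i}(k)=0$ and $H^{0,i}(k)=\F\tau^i$, the triangle defining $N_i$ gives the first assertion, and $g_i$ lifts $2g_{i-1}$.

Complete $(g_i,g_{i-1})$ to a morphism of triangles from $\Z\xrightarrow{2}\Z\to\Z/2$ to $N_i\to N_{i-1}\to\Z/2(i)$. Its third component pulls $\iota$ back to $\tau^i\iota$. The connecting mapping sends $\nu_{i+1}$ to $\tau\beta\iota$. Hence it sends $g_i^*\nu_{i+1}$ to $\tau^{i+1}\beta\iota\ne0$.
\end{proof}

\subsection{Lifting $\Psi_n$}\label{Phi}
By Lemma \ref{hom}(3) we may take $G$ to consist of the monomials of $R$ and of pairs $x,\beta x$ with $x\in G_0$. We choose each $x$ to be a sum of orbit sums, so that $G$ is compatible with field extensions.

We construct $\Phi_n:M(S_n)\to N_{m-1}\{m\}$ by induction, as any lift of $\Phi_{n-2}\circ\theta$. The obstruction to lifting is $\theta(\Phi_{n-2}^*\nu_{m-1})$. The class $\Phi_{n-2}^*\nu_{m-1}$ has bidegree $(n-2,n-2)$, so it lies in $I_{n-2}$ by \eqref{et} and 1.1(a). Hence the obstruction vanishes by \eqref{van}. By construction $\Phi_n$ lifts $\Psi_n$.

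\begin{lemma}\label{match}
For $x\in J(-\delta)$ we have $\Phi_n^*(x\epsilon_{m-1})\equiv e(x)$ modulo $\HH G$. For $j<m-1$ we have $\Phi_n^*(\lambda\epsilon_j)=y_j(\lambda)$.
\end{lemma}
\begin{proof}
Let $w=\Phi_n^*\nu_m$. In bidegree $(n,n)$ the quotient $H(S_n)/\HH G$ is $\F w_n$. We claim that $w\notin\HH G$, and for this we may assume $k$ algebraically closed.

Then $\beta$ vanishes on $\HH=\F[\tau]$, and $\beta w=0$ by Lemma \ref{N}. If $w$ were in $\HH G$, it would be an $\HH$-combination of monomials of $R$ and of Bocksteins. Let $\gamma:\Z\{m\}\to M(BT)\to M(S_n)$ be given by the summand of $M(BT)$ dual to $t_1\cdots t_m$. The mapping $\gamma^*$ kills Bocksteins. It also kills $R$, whose elements restrict to polynomials in the $t_i^2$. But $\Phi_n\gamma=\pm g_{m-1}$ by \eqref{torus}, so $\gamma^*w\ne0$ by Lemma \ref{gen}. This proves the claim.

Thus $w\equiv w_n$, and so $\tau\bigl(\Phi_n^*(x\epsilon_{m-1})+e(x)\bigr)\in\HH G$. By Theorem \ref{add}, the class in parentheses lies in $\HH G\oplus Y_n$. Its bidegree $(i,j)$ has $i\le j+1$, so it lies in $\HH G$. The second assertion follows from the first in lower ranks, since $\Phi_n$ lifts $\Phi_{n-2}\circ\theta$ and $\theta$ kills $I_{n-2}$.
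\end{proof}

\subsection{Inverting $2$, and characteristic $2$}
Let $\Lambda=\Z[1/2]$ if $\chr k\ne2$, and $\Lambda=\Z$ if $\chr k=2$. Put $H_\Lambda(X)=H^{*,*}(X,\Z)\otimes\Lambda$.

\begin{prop}\label{Lam}
We have $H_\Lambda(S_{2m+1})=H_\Lambda(k)[c_2,c_4,\dots,c_{2m}]$ and, through $\Psi_{2m}^*$,
\[
H_\Lambda(S_{2m})=\bigl(H_\Lambda(k)\oplus H_\Lambda(N_0\{m\})\bigr)[c_2,c_4,\dots,c_{2m}].
\]
\end{prop}
\begin{proof}
Let $n$ be odd; we may take $q$ split. Suppose $\chr k\ne2$. The quadric bundle has the same description as in \ref{strat}, and $\pi_*(h^{n-2}\pi^*z)=2z$. By induction $H_\Lambda(S_n)$ embeds in $H_\Lambda(BT)$. It lands in the Weyl invariants, which are the polynomials in the even Chern classes.

Suppose $\chr k=2$. The radical of the polar form on $V$ is a trivial line bundle with form $\langle1\rangle$. Its complements form an affine bundle over $S_n$ with total space $BO_{2m}$. The quadratic forms with a given symplectic polar form constitute an affine bundle $BO_{2m}\to BSp_{2m}$. So $M(S_n)\cong M(BSp_{2m})$, compatibly with Chern classes. For $BSp_{2m}$ we have $M(U)=M(BSp_{2m-2})$, and the assertion follows from Lemma \ref{nak} by induction.

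For $n=2$ use \ref{Ni} and Lemma \ref{nak}. Let $n\ge4$ be even, and put $E=H_\Lambda(k)[c_2,\dots,c_{n-2}]$. Since $B\cong\Gm\times BSO_{n-1}$, the module $H_\Lambda(B)$ is $E$-free on $1,\{\zeta\}$. We have $\partial1=0$ and $\partial\{\zeta\}=\pm1$. By induction
\[
\Ker\partial=E,\qquad\Coker\partial=H_\Lambda(N_0\{m-1\})[c_2,\dots,c_{n-2}].
\]
Now apply \eqref{loc}, \eqref{lift} and Lemma \ref{nak}.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We use connectivity in Morel's homotopy $t$-structure. Over any field, a fixed compact spectrum has no nonzero morphisms to sufficiently connective spectra \cite[Corollary 2.4]{Ho}. So a motive that is $r$-connective for all $r$ is zero, and a sum of motives whose connectivities tend to infinity is also their product. The spectrum $H\Z$ is connective by \cite[Theorem 2.3]{Ho}, since the complex $\Z(j)$ has no cohomology sheaves above degree $j$. Hence $M(X)(j)[i]$ is $(i-j)$-connective.

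Let $\mathcal T$ be the thick subcategory generated by the twists of $\Z$ and, for even $n$, of $M(\Spec L)$. Let $f_rM\to M$ be the $r$-effective cover, that is, the universal morphism from the localizing subcategory generated by the $M(X)(j)$ with $j\ge r$. The exact functor $f_r$ fixes the generators of $\mathcal T$ of twist $\ge r$ and kills the others.

Call an effective motive $M$ \emph{tame} if the cone of $f_rM\to M$ lies in $\mathcal T$ for all $r$, and the connectivity of $f_rM$ tends to infinity with $r$. Tame motives form a thick subcategory, stable under positive twists, which contains the effective objects of $\mathcal T$.

\begin{lemma}\label{tame}
\textup{(1)} $M(S_n)$ is tame.

\textup{(2)} A morphism of tame motives is an isomorphism if it induces isomorphisms on integral cohomology over $k$ and over $L$.
\end{lemma}
\begin{proof}
(1) Suppose that $M(U)$ is tame in \eqref{euler}. Then $M(X)$ is an iterated extension of the motives $M(U)\{in\}$, $0\le i<r$, and of $M(X)\{rn\}$. The last is $r$-effective and $rn$-connective. For the others,
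\[
f_r\bigl(M(U)\{in\}\bigr)=\bigl(f_{r-in}M(U)\bigr)\{in\}.
\]
The connectivities of the $f_sM(U)$, $s\in\Z$, are bounded below and tend to infinity with $s$. It follows that $M(X)$ is tame.

By induction this shows that $M(BSp_{2m})$ is tame. With the Gysin triangle of \ref{strat} it shows that $M(BO_n)$ is tame if $\chr k\neq2$. So $M(S_n)$ is tame for odd $n$, being isomorphic to the former or a summand of the latter. The even case follows by induction, again from \ref{strat}.

(2) The cone $D$ is tame. As $M(\Spec L)$ is self-dual, $D$ has no nonzero morphisms to objects of $\mathcal T$. So $D$ is a summand of $f_rD$ for every $r$, and $D=0$.
\end{proof}

Let $\mathbf M$ be the motive in the table of Theorem \ref{C}. Its summands lie in $\mathcal T$, and their twists and connectivities tend to infinity; note that $a\le n$ in $\mathbf T_n$. So $\mathbf M$ is tame and is the product of its summands. Define $M(S_n)\to\mathbf M$ by the following components:
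\begin{itemize}
\item the monomials $p$ in the integral even Chern classes;
\item for even $n$, the products $p\,\Phi_n$ if $\chr k\ne2$, and $p\,\Psi_n$ if $\chr k=2$;
\item if $\chr k\ne2$, the classes $x\in G_0$, regarded as morphisms to the summands of $\mathbf T_n$.
\end{itemize}

If $\chr k=2$, this morphism is an isomorphism on integral cohomology by Proposition \ref{Lam}.

Let $\chr k\ne2$. The morphism is an isomorphism on mod $2$ cohomology by Proposition \ref{image}, Theorem \ref{add} and Lemmas \ref{N} and \ref{match}. So the integral cohomology of its cone is uniquely $2$-divisible. Inverting $2$ kills $\mathbf T_n$ and identifies $N_{m-1}$ with $N_0$, so this cohomology vanishes after inverting $2$, by Proposition \ref{Lam}. Hence it is zero.

The same arguments apply after base change to $L$. Theorem \ref{C} now follows from Lemma \ref{tame}. \qed

\subsection{The integral ring}
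Let $\HH_\Z=H^{*,*}(k,\Z)$, and let $\tilde\beta$ be the integral Bockstein. For split $q$ of rank $2m$ write $y=\Psi_n\in CH^m(S_n)$.

\begin{cor}\label{ring}
Let $q$ be split of rank $n=2m\ge4$.

\textup{(1)} If $\chr k=2$, then
\[
H^{*,*}(S_n,\Z)=\HH_\Z[c_2,c_4,\dots,c_n,y]/\bigl(y^2-(-1)^m4^{m-1}c_n\bigr).
\]

\textup{(2)} If $k$ is algebraically closed and $\chr k\ne2$, then
\[
H^{*,*}(S_n,\Z)=\bigl(\HH_\Z\oplus(\HH_\Z/\mathfrak t)\,y\bigr)[c_2,c_4,\dots,c_n]\oplus\tilde\beta(\HH G_0).
\]
Here $\mathfrak t$ is the sum over $j\ge1$ of the subgroups of $H^{1,j}(k,\Z)$ killed by $2^{\min(j,m-1)}$, and $\tilde\beta$ is injective on $\HH G_0$. We have $y^2=(-1)^m4^{m-1}c_n$. The remaining products are given by $\tilde\beta(x)z=\tilde\beta(x\bar z)$ and Theorem \ref{B}, where $\bar z$ is the reduction of $z$.
\end{cor}
\begin{proof}
By \eqref{torus}, $y^2-(-1)^m4^{m-1}c_n$ is a torsion class in the Chow ring. In case (1) the Chow ring is torsion-free by Theorem \ref{C}, and (1) follows.

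In case (2) let $j\ge1$. A class in $H^{0,j}(k,\Z)$ is defined over a finitely generated field. Its image in $\Z_2(j)$ is therefore Galois invariant, hence zero. As $\HH=\F[\tau]$, it follows that $H^{0,j}(k,\Z)$ and $H^{1,j}(k,\Z)$ are $2$-divisible, and that the $2$-primary torsion of the latter is $\mathbb Q_2/\Z_2$.

The integral cohomology of $\Z/2(i)$ has the $\F$-basis $\tilde\beta(\tau^{j-i}\iota)$, $j\ge i$. We claim by induction on $i$ that $H^{*,*}(N_i,\Z)$ is the quotient of $\HH_\Z$ by the $2^{\min(j,i)}$-torsion of the groups $H^{1,j}(k,\Z)$. For $j\geq i$ the group $H^{0,j}(N_{i-1},\Z)$ is $2$-divisible, so $\tilde\beta(\tau^{j-i}\nu_i)$ is nonzero. It is thus the unique element of order $2$ in $H^{1,j}(N_{i-1},\Z)$. The triangle defining $N_i$ now gives the claim.

Theorem \ref{C} yields the decomposition. It shows that the torsion of the Chow ring injects into $H(S_n)$. Since $\bar y\in Y_n$ has square zero, the formula for $y^2$ follows.
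\end{proof}

In particular $\{-1\}y=0$ in case (2). For $n=4$ this relation does not appear in the presentation given in \cite{Po}.

\end{document}
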